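# Sharp State-Independent Error-Disturbance Trade-off For Arbitrary Pairs Of Bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** An approximate measurement of one observable changes the statistics of a second observable measured afterwards. Zhou, Wu and Chau quantified error and disturbance by worst-case deviations of outcome probabilities. They minimized the sum of the two for qubits and for mutually unbiased bases, and conjectured the general answer. We prove a trade-off for every pair of bases in every finite dimension $d$. If the exact measurement causes disturbance $\eta_0$, the sum of error and disturbance is at least $(\sqrt{1+3\eta_0}-\sqrt{1-\eta_0})/2$. For each $\eta_0$, this is the best dimension-independent bound. We also find the exact minimum for every pair when a balanced re-preparation of the system is allowed. For $d\ge 11$, we determine the exact range of $\eta_0$ in which the qubit relation remains valid. Finally, we show that the conjecture is false for every $d\ge3$.

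## I. Introduction

Heisenberg's uncertainty principle [1] says that gaining precision on one observable costs a disturbance of an incompatible one. It is often written in analogy with Robertson's inequality for standard deviations [2] as

$$\varepsilon(A)\,\eta(B)\ge \tfrac12|\langle\psi|[A,B]|\psi\rangle| .\tag{1}$$

For root-mean-square error and disturbance, Eq. (1) does not hold in general, and Ozawa replaced it by a valid relation with additional terms [3]. Korzekwa *et al.* later gave operational reasons to prefer state-independent quantities [4].

State-independent relations are now known for the infinity-norm distance [5], transport distances [6, 7], entropies [8] and channel distinguishability [9]. These works treat general joint measurements or instruments. Zhou, Wu and Chau (ZWC) [10] studied a more specific problem. A projective measurement $\mathcal A$ is replaced by another projective measurement $\mathcal A'$, which is followed by $\mathcal B$. They proved

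$$\varepsilon(\mathcal A,\mathcal A')+\eta(\mathcal A',\mathcal B)\ge\eta(\mathcal A,\mathcal B)\tag{2}$$

for qubits and for mutually unbiased bases (MUB). For qubits they proved the same bound for an overall error $\Delta\le\varepsilon+\eta$. They reported numerical violations of Eq. (2) for $d>2$, and conjectured that in all dimensions

$$\varepsilon(\mathcal A,\mathcal A')+\eta(\mathcal A',\mathcal B)\ge f(\mathcal A,\mathcal B),\tag{3}$$

$$\Delta(\mathcal A,\mathcal A',\mathcal B)\ge f(\mathcal A,\mathcal B).\tag{4}$$

Here $f$ is the better of the values obtained by measuring either $\mathcal A$ or $\mathcal B$ exactly. We know of no later work that decides this conjecture or extends the two ZWC theorems to general bases.

In this paper, we do both. Our starting point is that error plus disturbance bounds the distance from each eigenprojector of $B$ to the states diagonal in the eigenbasis of $A$. Up to a factor of two, this is the trace distance of coherence [11, 12]. The main technical step is a sharp comparison between this distance and the disturbance.

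Section II fixes the definitions, and Sec. III proves the estimates we need. Section IV contains the general trade-off relations, the range of validity of Eq. (2), and the counterexamples to Eqs. (3) and (4). Section V summarizes the results and states what remains open.

## II. State-Independent Error And Disturbance Of Measuring Devices

Let $\mathcal A,\mathcal A',\mathcal B$ be measurements in orthonormal bases of a $d$-dimensional Hilbert space, $d\ge2$. Their projectors are $P_k=|a_k\rangle\langle a_k|$, $P'_k=|a'_k\rangle\langle a'_k|$ and $Q_i=|b_i\rangle\langle b_i|$. Following ZWC, the state-dependent error and disturbance are

$$\varepsilon_\rho=\max_k\big|\operatorname{tr}\rho(P_k-P'_k)\big|,\qquad
\eta_\rho=\max_i\Big|\operatorname{tr}\rho\Big(Q_i-\sum_kS_{ik}P'_k\Big)\Big|,\tag{5}$$

where $S_{ik}=|\langle a'_k|b_i\rangle|^2$. The **error** $\varepsilon(\mathcal A,\mathcal A')$, the **disturbance** $\eta(\mathcal A',\mathcal B)$ and the **overall error** $\Delta(\mathcal A,\mathcal A',\mathcal B)$ are the maxima over $\rho$ of $\varepsilon_\rho$, $\eta_\rho$ and $\varepsilon_\rho+\eta_\rho$. We abbreviate them as $\varepsilon$, $\eta$ and $\Delta$. One has $\varepsilon=\max_k(1-|\langle a_k|a'_k\rangle|^2)^{1/2}$ [10].

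The conjectured bound is

$$f(\mathcal A,\mathcal B)=\min\{\bar\varepsilon(\mathcal A,\mathcal B),\eta(\mathcal A,\mathcal B)\},\qquad
\bar\varepsilon(\mathcal A,\mathcal B)=\min_\pi\max_i\sqrt{1-|\langle a_{\pi(i)}|b_i\rangle|^2},$$

where $\pi$ runs over permutations. Relabeling $\mathcal A'$ does not change $\eta$. Our results therefore also hold if $\varepsilon(\mathcal A,\mathcal A')$ is minimized over labelings.

We also use a larger class of devices. A **re-preparing device** measures a positive operator-valued measure $\{E_k\}_{k=1}^d$ and outputs a state $\omega_k$ on outcome $k$. We require these states to be balanced, meaning $\sum_k\omega_k=I$. Error and disturbance are given by Eq. (5) with $E_k$ in place of $P'_k$ and $S_{ik}=\langle b_i|\omega_k|b_i\rangle$. A projective measurement is the case $E_k=\omega_k=P'_k$. The idea of allowing outcome-dependent corrections appears in Refs. [8, 9].

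Our general lower bound is the value of the semidefinite program

$$F(\mathcal A,\mathcal B)=\min_S\max_i\Big\|Q_i-\sum_kS_{ik}P_k\Big\|,\tag{6}$$

where $\|\cdot\|$ is the operator norm and $S$ ranges over all doubly stochastic matrices.

For a real vector $z$, let $|z|$ be its Euclidean norm, and write $D(z)=\sum_kz_kP_k$ and $D'(z)=\sum_kz_kP'_k$. For a unit vector $|b\rangle$ with projector $Q$ and **overlaps** $p_k=|\langle a_k|b\rangle|^2$, set

$$\lambda(b)=\|Q-D(p)\|,\qquad \tau(b)=\min_\sigma\|Q-D(\sigma)\|,$$

where $\sigma$ ranges over probability vectors. Then $\eta(\mathcal A,\mathcal B)=\max_i\lambda(b_i)$. The number $2\tau(b)$ is the trace distance of coherence, which Chen *et al.* computed for all pure states [12].

Each row of $S$ in Eq. (6) is a probability vector. Permutation matrices and the matrix $|\langle a_k|b_i\rangle|^2$ are admissible choices of $S$. Hence

$$\max_i\tau(b_i)\le F(\mathcal A,\mathcal B)\le f(\mathcal A,\mathcal B).\tag{7}$$

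## III. Basic Properties Of The Disturbance Of A Single Outcome

In this section $\lambda=\lambda(b)$. Throughout the paper, $c=(d-2)/(d-1)$.

**Property 1 (Secular Equation).** *For a probability vector $\sigma$ and $t>0$,*

$$\|Q-D(\sigma)\|\le t\iff\sum_k\frac{p_k}{t+\sigma_k}\le1,\tag{8}$$

*and equality on one side is equivalent to equality on the other.*

*If $\lambda>0$, then $y_k=p_k/(\lambda+p_k)$ is a probability vector with $|y|^2\le1-\lambda$. Moreover, $\lambda$ is a simple eigenvalue of $Q-D(p)$, with unit eigenvector $|\psi\rangle\propto(\lambda+D(p))^{-1}|b\rangle$. The overlaps $q_k$ of $|\psi\rangle$ and the differential of $\lambda$ are*

$$q_k=\frac{y_k(1-y_k)}{1-|y|^2},\qquad \mathrm d\lambda=\sum_kw_k\,\mathrm dp_k,\quad w_k=\frac{(1-y_k)^2}{1-|y|^2}.\tag{9}$$

*Proof.* The operator $Q-D(\sigma)$ is traceless, and its quadratic form is nonpositive on the orthogonal complement of $|b\rangle$. So it has at most one positive eigenvalue, and its largest eigenvalue equals its norm, as also noted in Ref. [12]. The norm is thus at most $t$ exactly when $Q\le t+D(\sigma)$, that is, when $\langle b|(t+D(\sigma))^{-1}|b\rangle\le1$. This is Eq. (8). The equality cases correspond because the sum is continuous and strictly decreasing in $t$.

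Taking $\sigma=p$ and $t=\lambda$ gives $\sum_ky_k=1$. The eigenvector is checked by substitution. Equation (9) follows from $\lambda p_k/(\lambda+p_k)^2=y_k(1-y_k)$ and implicit differentiation. Finally, Jensen's inequality gives $1/\lambda=\sum_ky_k/(1-y_k)\ge1/(1-|y|^2)$. ∎

**Property 2 (Bounds from One Overlap).** *If $p_j=1-s^2$ for some $j$, then*

$$s^2(1-s^2)\le\lambda^2\le s^2(1-s^2+c\lambda).\tag{10}$$

*The upper bound is attained when the other overlaps are all equal.*

*Proof.* If $\lambda=0$, then $s^2\in\{0,1\}$ and the claim is clear. Otherwise, Property 1 gives

$$\frac{\lambda}{\lambda+1-s^2}=\sum_{k\ne j}\frac{p_k}{\lambda+p_k}.$$

The right side is at least $s^2/(\lambda+s^2)$. By concavity it is at most $s^2/(\lambda+s^2/(d-1))$, with equality for equal overlaps. Clearing denominators gives Eq. (10). ∎

**Property 3 (Dephased State versus Nearest Diagonal State).** *Let*

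$$G(x)=\tfrac12\big(\sqrt{1+3x}-\sqrt{1-x}\big).$$

*Then $\tau(b)\ge G(\lambda)\ge\frac{\sqrt3}{2}\lambda$ in every dimension.*

*Proof.* We have $G(x)=2x/(\sqrt{1+3x}+\sqrt{1-x})$. By the Cauchy-Schwarz inequality, the denominator is at most $4/\sqrt3$. This proves the second inequality.

For the first, assume $\lambda>0$ and put $t=\tau(b)$, so that $0<t\le\lambda<1$. The function $G$ is an increasing bijection of $[0,1]$. Let $\Lambda=G^{-1}(t)$. Then $\Lambda\le2t/\sqrt3$, and substitution gives

$$\Lambda^2=t^2(1-t^2+\Lambda),\qquad(1-\Lambda)(1-t^2+\Lambda)=(1-t^2)^2.\tag{11}$$

We must show $\lambda\le\Lambda$. By Eq. (8), this is equivalent to

$$\sum_k\frac{p_k^2}{\Lambda+p_k}\ge1-\Lambda.\tag{12}$$

Let $\sigma$ attain $\tau(b)$, let $m$ be the number of its nonzero entries, and put $J=|\sigma|^2\le 1$. By Property 1, $\sigma$ minimizes $\sum_kp_k/(t+\sigma_k)$ over probability vectors, and the minimum is $1$. The Lagrange condition gives a constant $\gamma$ such that $p_k=\gamma(t+\sigma_k)^2$ whenever $\sigma_k>0$. With $v_k=\sigma_k/(t+\sigma_k)$, it follows that

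$$1-t=\sum_kp_kv_k=\gamma(t+J),\qquad\sum_kp_kv_k^2=\gamma J=\frac{(1-t)J}{t+J}.\tag{13}$$

Summing $p_k$ over the support of $\sigma$ gives $\gamma(mt^2+2t+J)\le1$. Eliminating $\gamma$, we obtain

$$J\ge1-2t+mt(1-t).\tag{14}$$

By the Cauchy-Schwarz inequality,

$$(1-t)^2\le\sum_k\frac{p_k^2}{\Lambda+p_k}\ \sum_kv_k^2(\Lambda+p_k).$$

In view of Eq. (11), Eq. (12) therefore follows once we prove

$$(1+t)^2\sum_kv_k^2(\Lambda+p_k)\le1-t^2+\Lambda.\tag{15}$$

Define $g(x)=(x-t^2)/(t+x)^2$. The identity $x(1+t)^2-(t+x)^2=(1-x)(x-t^2)$ yields

$$(1+t)^2\sum_kv_k^2-1=\sum_k\sigma_k(1-\sigma_k)g(\sigma_k)=\sum_{k<l}\sigma_k\sigma_l\,[g(\sigma_k)+g(\sigma_l)].$$

From Eq. (13),

$$(1+t)^2\sum_kp_kv_k^2-(1-t^2)=-\frac{t(1-t^2)(1-J)}{t+J}\le-2t(1-t)\sum_{k<l}\sigma_k\sigma_l .$$

Since $\Lambda\le2t/\sqrt3$, Eq. (15) holds provided that

$$g(\sigma_k)+g(\sigma_l)\le\sqrt3\,(1-t)\tag{16}$$

for all $k\ne l$ in the support of $\sigma$. There is nothing to prove if $m=1$, so let $m\ge2$.

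Suppose first that $t\ge1/3$. We have

$$g'(x)=\frac{t+2t^2-x}{(t+x)^3},\qquad g''(x)=\frac{2(x-2t-3t^2)}{(t+x)^4}.$$

So $g$ is increasing on $[0,1/2]$ and concave on $[0,1]$. As $\sigma_k+\sigma_l\le1$,

$$g(\sigma_k)+g(\sigma_l)\le2g(\tfrac12)=\frac{4(1-2t^2)}{(1+2t)^2}\le\frac{36}{25}\cdot\frac76\,(1-t)<\sqrt3\,(1-t).$$

Here we used $7(1-t)-6(1-2t^2)=(3t-1)(4t-1)\ge0$.

Now suppose that $t<1/3$. If $m\ge3$, Eq. (14) would give $J\ge1+t-3t^2>1$. Hence $m=2$, and the nonzero entries of $\sigma$ are $1-e$ and $e$ with $e\le1/2$. Equation (14) becomes $e(1-e)\le t^2$. This gives first $e\le2t^2\le2/9$, and then $e\le9t^2/7\le3t/7$. It also gives $e-t^2\le e^2$. Therefore

$$g(e)+g(1-e)\le\Big(\frac{e}{t+e}\Big)^2+\frac1{t+1-e}\le\frac9{100}+1<\frac2{\sqrt3}<\sqrt3\,(1-t).$$

Thus Eq. (16) holds in both cases. ∎

Property 3 has a simple meaning. Measuring $\mathcal A$ turns $Q$ into the diagonal state $D(p)$. For a qubit, this is the nearest diagonal state. In higher dimensions another diagonal state can be nearer, but only by a bounded factor.

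**Property 4 (Change of Basis).** *Let $z$ be a probability vector and $\tilde z_k=z_k-1/d$. Then*

$$\|D'(z)-D(z)\|\le\varepsilon\,\min\Big\{2|\tilde z|,\ \sqrt{\max\nolimits_kz_k}\Big\}.\tag{17}$$

*Proof.* The matrix $W_{kl}=|\langle a_k|a'_l\rangle|^2$ is doubly stochastic, and $W_{kk}\ge1-\varepsilon^2$. Hence

$$\operatorname{tr}[D'(z)-D(z)]^2=\sum_{k\ne l}W_{kl}(z_k-z_l)^2\le2\sum_{k\ne l}W_{kl}(\tilde z_k^2+\tilde z_l^2)\le4\varepsilon^2|\tilde z|^2,$$

which gives the first bound.

For the second, order the entries of $z$ decreasingly and put $z_{d+1}=0$. The operator $X_m=\sum_{k\le m}(P'_k-P_k)$ is a difference of two projectors of equal rank, so its spectrum is symmetric about zero. Since $\operatorname{tr}X_m^2\le2m\varepsilon^2$, we get $\|X_m\|\le\sqrt m\,\varepsilon$. The numbers $\pi_m=m(z_m-z_{m+1})$ form a probability vector with $\sum_m\pi_m/m=z_1$. Therefore

$$\|D'(z)-D(z)\|=\Big\|\sum_m\frac{\pi_m}{m}X_m\Big\|\le\varepsilon\sum_m\frac{\pi_m}{\sqrt m}\le\varepsilon\sqrt{z_1}.\qquad∎$$

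## IV. Trade-off Relations

We begin with a relation that holds for all pairs of bases.

**Theorem 1 (Trade-off in $d$-Dimensional Hilbert Space).** *Every re-preparing device, and in particular every projective measurement $\mathcal A'$, satisfies*

$$\varepsilon+\eta\ge\Delta\ge F(\mathcal A,\mathcal B).\tag{18}$$

*For every pair $\mathcal A,\mathcal B$, both equalities are attained by a re-preparing device with $\varepsilon=0$.*

*Proof.* The matrix $S_{ik}=\langle b_i|\omega_k|b_i\rangle$ is doubly stochastic. For every state $\rho$ and every $i$,

$$\Big|\operatorname{tr}\rho\Big(Q_i-\sum_kS_{ik}P_k\Big)\Big|
\le\Big|\operatorname{tr}\rho\Big(Q_i-\sum_kS_{ik}E_k\Big)\Big|+\sum_kS_{ik}\big|\operatorname{tr}\rho(E_k-P_k)\big|
\le\eta_\rho+\varepsilon_\rho .$$

Maximizing over $\rho$ and $i$ proves Eq. (18).

Conversely, let $S$ attain the minimum in Eq. (6). Take $E_k=P_k$ and $\omega_k=\sum_iS_{ik}Q_i$. The $\omega_k$ are states that sum to $I$. This device has $\varepsilon=0$ and $\eta=\Delta=F(\mathcal A,\mathcal B)$. ∎

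The weighted triangle inequality above extends a step in the Bloch-vector proof of ZWC. A triangle inequality also underlies the state-dependent relation of Mao *et al.* [13]. ZWC concluded for qubits and MUB that accepting an error never pays. By Theorem 1, this is true for all pairs once balanced re-preparation is allowed.

Theorem 1 also solves the original projective problem in the following cases.

**Corollary (Exact Minima over Projective Measurements).**

(i) *Suppose that $\eta(\mathcal A,\mathcal B)=\lambda(b_i)$, where $|b_i\rangle$ has at most two nonzero overlaps or has all its nonzero overlaps equal. Then $\mathcal A'=\mathcal A$ minimizes both $\varepsilon+\eta$ and $\Delta$, with value $\eta(\mathcal A,\mathcal B)$.*

(ii) *Suppose that $s=\varepsilon(\mathcal A,\mathcal B)>0$ is attained at the index $i$, and that $|\langle a_k|b_i\rangle|^2\le s^2(1-s)/(1+s)$ for all $k\ne i$. Then $\mathcal A'=\mathcal B$ minimizes both quantities, with value $s$.*

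*Proof.* By Eqs. (7) and (18), it suffices to bound $\tau(b_i)$ from below. The values needed are special cases of the formula in Ref. [12]. They also follow directly from

$$\tau(b_i)\ge|\langle\phi|b_i\rangle|^2-\max_k|\langle a_k|\phi\rangle|^2,$$

which holds for every unit vector $|\phi\rangle$. Choose phases so that $\langle a_k|b_i\rangle=\sqrt{p_k}$.

For (i), let $|\phi\rangle$ be the uniform superposition of the $m$ vectors $|a_k\rangle$ with $p_k>0$. The bound is $[(\sum_k\sqrt{p_k})^2-1]/m$. It equals $\sqrt{p_1p_2}$ for two overlaps $p_1,p_2$, and $1-1/m$ for $m$ equal overlaps. By Property 1, these are the values of $\lambda(b_i)$.

For (ii), write $|b_i\rangle=\sqrt{1-s^2}\,|a_i\rangle+s|u\rangle$ and take

$$|\phi\rangle=\sqrt{(1-s)/2}\,|a_i\rangle+\sqrt{(1+s)/2}\,|u\rangle .$$

Then $|\langle\phi|b_i\rangle|^2=(1+s)/2$. By hypothesis, the largest overlap of $|\phi\rangle$ is $(1-s)/2$. So $\tau(b_i)\ge s$. ∎

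Part (i) contains both theorems of ZWC. For MUB, it strengthens their result from $\varepsilon+\eta\ge1-1/d$ to $\Delta\ge1-1/d$.

To test the sharpness of the next two theorems, we use one family of bases. For $0\le s<1$, let $\mathcal B_s$ be obtained from $\mathcal A$ by a rotation through the angle $\arcsin s$ in the plane spanned by $|a_1\rangle$ and $\sum_{k\ge2}|a_k\rangle$. Then $|\langle a_k|b_k\rangle|^2\ge1-s^2$, with equality for $k=1$. Consequently,

$$\varepsilon+\eta=\Delta=s\qquad\text{when }\mathcal A'=\mathcal B=\mathcal B_s.\tag{19}$$

The function $s\mapsto\eta(\mathcal A,\mathcal B_s)$ is continuous and vanishes at $s=0$. Applying Property 2 to $|b_1\rangle$ gives

$$\eta(\mathcal A,\mathcal B_s)\ge\Lambda_d(s),\tag{20}$$

where $\Lambda_d(s)$ is the largest root of $x^2=s^2(1-s^2+cx)$.

**Theorem 2 (Optimal Dimension-Independent Trade-off).** *Let $\eta_0=\eta(\mathcal A,\mathcal B)$. For all $d\ge2$ and all $\mathcal A,\mathcal A',\mathcal B$,*

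$$\varepsilon+\eta\ \ge\ \Delta\ \ge\ \frac{\sqrt{1+3\eta_0}-\sqrt{1-\eta_0}}2\ \ge\ \frac{\sqrt3}2\,\eta_0 .\tag{21}$$

*For each $\eta_0\in(0,1)$, the infimum of $\varepsilon+\eta$ over all dimensions and all projective triples with $\eta(\mathcal A,\mathcal B)=\eta_0$ equals $G(\eta_0)$. The same holds for $\Delta$. In particular, the constant $\sqrt3/2$ cannot be increased.*

*Proof.* Theorem 1, Eq. (7) and Property 3 give

$$\Delta\ge\max_i\tau(b_i)\ge\max_iG(\lambda(b_i))=G(\eta_0).$$

For sharpness, fix $s_0$ with $G(\eta_0)<s_0<1$. As $d\to\infty$ we have $c\to1$, so by Eq. (11), $\Lambda_d(s_0)\to G^{-1}(s_0)>\eta_0$. For large $d$, Eq. (20) and continuity give an $s<s_0$ with $\eta(\mathcal A,\mathcal B_s)=\eta_0$. By Eq. (19), both infima are below $s_0$. Now let $s_0$ decrease to $G(\eta_0)$.

The last claim follows from $G(2/3)=1/\sqrt3$. ∎

Thus the qubit relation holds in every dimension up to the factor $\sqrt3/2$. Since $f\le\eta_0$, so do the conjectured relations (3) and (4).

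Next we ask when no factor is needed. The MUB theorem of ZWC concerns the largest possible disturbance, $\eta_0=1-1/d$. The following theorem extends it to an interval.

**Theorem 3 (Range of Validity of the Qubit Relation).**

(i) *If $d\ge11$ and $\eta(\mathcal A,\mathcal B)\ge(d-2)/(d-1)$, then Eq. (2) holds for every projective $\mathcal A'$. For $3\le d\le10$, it holds whenever $\eta(\mathcal A,\mathcal B)$ is sufficiently close to $1-1/d$.*

(ii) *For every $d\ge3$ and every $\eta_0$ with $0<\eta_0<(d-2)/(d-1)$, Eq. (2) fails for some triple with $\eta(\mathcal A,\mathcal B)=\eta_0$.*

*Proof.* We first prove (i). Let $|b\rangle$ be a vector of $\mathcal B$ with $\lambda=\lambda(b)=\eta(\mathcal A,\mathcal B)\ge c$. Take $y$, $q$ and $|\psi\rangle$ from Property 1. Put $p'_k=|\langle a'_k|b\rangle|^2$ and $\mu=\|Q-D'(p')\|\le\eta$. Let $p'_j=\cos^2\theta'$ be the largest entry of $p'$, with $0\le\theta'<\pi/2$. Define

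$$\nu=\frac2\lambda\sqrt{1-\frac1d-\lambda}.$$

We show that $\varepsilon+\mu\ge\lambda$ whenever $\nu\le1$ and

$$\sqrt{1-\lambda^2}+\nu+\sqrt{\frac{\nu}{2-\nu}}\le1.\tag{22}$$

This is enough. For $d\ge11$ we have $\lambda\ge9/10$ and $1-1/d-\lambda\le1/110$. The three terms in Eq. (22) are then below $0.436$, $0.212$ and $0.345$, whose sum is less than $1$. For any $d$, Eq. (22) holds strictly at $\lambda=1-1/d$, and hence also nearby.

We have $|y_k(1-y_k)-y_l(1-y_l)|\le|y_k-y_l|$, and $|\tilde z|^2=\frac1d\sum_{k<l}(z_k-z_l)^2$ for any probability vector $z$. So Property 1 gives

$$2|\tilde q|\le\frac{2|\tilde y|}{1-|y|^2}=\frac{2\sqrt{|y|^2-1/d}}{1-|y|^2}\le\nu .$$

Using $|\psi\rangle$ as a test vector for $\mu$, and then Property 4, we obtain

$$\begin{aligned}\lambda-\mu&\le\langle\psi|D'(p')-D(p)|\psi\rangle\\
&=\langle\psi|D'(p')-D(p')|\psi\rangle+\langle b|D'(q)-D(q)|b\rangle\\
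&\le(\cos\theta'+\nu)\,\varepsilon .\end{aligned}$$

This proves the claim if $\cos\theta'\le1-\nu$.

Now let $\cos\theta'>1-\nu$, and write $p_j=1-s^2$ with $s\ge0$. Since $c\le\lambda$, Eq. (10) gives $\lambda^2\le s^2(1-s^2+\lambda^2)$, that is, $(\lambda^2-s^2)(1-s^2)\le0$. Hence $s\ge\lambda$.

Put $\theta=\arcsin\lambda$. The triangle inequality for the angles between the rays of $|a_j\rangle$, $|a'_j\rangle$ and $|b\rangle$ gives $\varepsilon\ge\sin(\theta-\theta')$. Equation (10) in the basis of $\mathcal A'$ gives $\mu\ge\sin\theta'\cos\theta'$. Therefore

$$\varepsilon+\mu-\lambda\ge\sin\theta'\Big[\cos\theta'-\cos\theta-\sin\theta\tan\frac{\theta'}2\Big].$$

Here $\cos\theta'>1-\nu$, $\cos\theta=\sqrt{1-\lambda^2}$ and $\tan(\theta'/2)\le\sqrt{\nu/(2-\nu)}$. The bracket is thus nonnegative by Eq. (22), which proves (i).

For (ii), the defining quadratic shows that $\Lambda_d(s)>s$ for $0<s<c$. In particular, $\Lambda_d(\eta_0)>\eta_0$. By Eq. (20) and continuity, some $s<\eta_0$ has $\eta(\mathcal A,\mathcal B_s)=\eta_0$. The triple in Eq. (19) then violates Eq. (2). ∎

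In every case where we have identified an optimal projective measurement, it is $\mathcal A$ or $\mathcal B$, as ZWC conjectured. This is not so in general.

**Theorem 4 (Failure of the Conjectured Trade-off).**

(i) *For every $d\ge4$, there are projective measurements with $\varepsilon+\eta<f(\mathcal A,\mathcal B)$.*

(ii) *For every $d\ge3$, there are projective measurements with $\Delta<f(\mathcal A,\mathcal B)$.*

*Proof.* In both examples, $|b_1\rangle$ has real coordinates $x_k=\sqrt{p_k}$ in the basis of $\mathcal A$. We take $|a'_k\rangle=e^{-\delta H}|a_k\rangle$, where $H$ is real and antisymmetric in that basis and $\delta>0$ is small. Then

$$\varepsilon=\delta\max_k\Big(\sum_lH_{kl}^2\Big)^{1/2}+O(\delta^2),\qquad p'_k=p_k+2\delta\,x_k(Hx)_k+O(\delta^2).\tag{23}$$

*Part (i).* Let $d=4$ and $\kappa=\sqrt{184/189}$. Put $|h\rangle=(\sqrt{15}|a_1\rangle+|a_2\rangle)/4$ and $|e_\pm\rangle=(|a_3\rangle\pm|a_4\rangle)/\sqrt2$. Define the orthonormal basis

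$$\begin{aligned}|b_1\rangle&=\kappa|h\rangle+\sqrt{1-\kappa^2}\,|e_+\rangle,\\
|b_2\rangle&=\big(-|a_1\rangle+\sqrt{15}\,|a_2\rangle\big)/4,\\
|b_{3,4}\rangle&=\big(\kappa|e_+\rangle-\sqrt{1-\kappa^2}\,|h\rangle\pm e^{i\beta}|e_-\rangle\big)/\sqrt2 .\end{aligned}$$

The overlaps of $|b_1\rangle$ are $p=(345,23,5,5)/378$. Property 1 gives

$$\lambda=\lambda(b_1)=\frac{115}{378},\qquad y=\Big(\frac34,\frac16,\frac1{24},\frac1{24}\Big),\qquad w=\frac{(36,400,529,529)}{234}.$$

Also, $\lambda(b_2)=\sqrt{15}/16<\lambda$.

As $\beta$ varies, $|\kappa+e^{i\beta}|^2/4$ covers the interval $[0.01,0.98]$. Choose $\beta$ so that it equals $1-\lambda^2$. Each of $|b_3\rangle$ and $|b_4\rangle$ then has one overlap $1-\lambda^2$, one overlap $\lambda^2-\lambda/23$, and two overlaps with sum $5/378=\lambda/23$. For these vectors, the sum in Eq. (8), with $t=\lambda$ and $\sigma$ equal to their overlaps, is at most

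$$\frac{1-\lambda^2}{1+\lambda-\lambda^2}+\frac{\lambda-1/23}{1+\lambda-1/23}+\frac1{23}<0.7490+0.2069+0.0435<1 .$$

So $\eta(\mathcal A,\mathcal B)=\lambda$, and only $|b_1\rangle$ attains it. The largest overlap of $|b_3\rangle$ is $1-\lambda^2$, which gives $\bar\varepsilon(\mathcal A,\mathcal B)\ge\lambda$. Hence $f(\mathcal A,\mathcal B)=\lambda$.

Now take $H_{12}=1/\sqrt2$, $H_{13}=H_{14}=H_{23}=H_{24}=1/2$ and $H_{34}=0$. By Eq. (23), $\varepsilon=\delta+O(\delta^2)$. For small $\delta$, the disturbance is still attained by $|b_1\rangle$. Equations (9) and (23) give $\eta=\lambda-L\delta+O(\delta^2)$, where

$$L=2\sum_{k<l}H_{kl}x_kx_l(w_l-w_k)=\frac{364\sqrt{7935/2}+493\sqrt{1725}+129\sqrt{115}}{44226}.$$

The three square roots exceed $62.9$, $41.5$ and $10.7$, so $L>44735/44226>1$. Thus $\varepsilon+\eta<f(\mathcal A,\mathcal B)$ for all small $\delta>0$.

For $d>4$, add $d-4$ vectors common to all three bases. This changes neither $\varepsilon$, $\eta$ nor $\eta(\mathcal A,\mathcal B)$, and the bound $\bar\varepsilon\ge\lambda$ persists.

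*Part (ii).* Since $\Delta\le\varepsilon+\eta$, only $d=3$ remains. In the basis of $\mathcal A$, let

$$|b_1\rangle=\frac{(\sqrt{10},\sqrt5,\sqrt2)}{\sqrt{17}},\qquad|b_2\rangle=\frac{(1,-\sqrt2,0)}{\sqrt3},\qquad|b_3\rangle=\frac{(2,\sqrt2,-\sqrt{45})}{\sqrt{51}}.$$

Property 1 gives $\lambda=\lambda(b_1)=10/17$, with $y=(1/2,1/3,1/6)$, and $\lambda(b_2)=\sqrt2/3<\lambda$. It also gives $\lambda(b_3)<\lambda$, because $4/34+2/32+45/75<1$. Moreover, $\bar\varepsilon(\mathcal A,\mathcal B)\ge\sqrt{7/17}>\lambda$. So $f(\mathcal A,\mathcal B)=\lambda$.

By Eq. (5),

$$\Delta=\max_{i,j,\pm}\Big\|Q_i-\sum_kS_{ik}P'_k\pm(P'_j-P_j)\Big\|.$$

The quadratic form of $Q_1-D(p)$ is negative definite on the orthogonal complement of $|b_1\rangle$. This operator therefore has two negative eigenvalues with sum $-\lambda$, each of modulus less than $\lambda$. For small $\delta$, only $i=1$ and the simple top eigenvalue can attain the maximum. First-order perturbation theory gives

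$$\Delta=\max_{j,\pm}\ \langle\psi|Q_1-D'(p')\pm(P'_j-P_j)|\psi\rangle+O(\delta^2).$$

If $H\psi=0$, then $|\psi\rangle$ has the same overlaps $q_k$ with both bases. Writing $r_k=q_kx_k$, we get

$$\Delta=\lambda-\sum_kq_k(p'_k-p_k)+O(\delta^2)=\lambda-2\delta\,r^{T}Hx+O(\delta^2).$$

The vectors $x$, $\psi$ and $r$ have components proportional to $x_k$, $x_k(1-y_k)$ and $x_ky_k(1-y_k)$. They are linearly independent because the $y_k$ are distinct. Let $x^*,\psi^*,r^*$ be the dual basis, and take $H=r^*x^{*T}-x^*r^{*T}$. Then $H\psi=0$ and $r^THx=1$. Hence $\Delta=\lambda-2\delta+O(\delta^2)$, which is less than $f(\mathcal A,\mathcal B)$ for small $\delta>0$. ∎

The two violations have different origins. In the first, one eigenvector of $B$ makes it costly to measure $\mathcal B$ itself, while the disturbance of another falls faster than the error grows. In the second, the rotation fixes the most disturbed input state. It lowers the disturbance on that state without causing any error on it.

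## V. Conclusion

We have proved a state-independent error-disturbance trade-off for all pairs of bases in all finite dimensions. It contains the qubit and MUB theorems of ZWC, and it is attained for every pair when balanced re-preparation is allowed. Expressed through $\eta(\mathcal A,\mathcal B)$ alone, it gives Eq. (21), the best dimension-independent bound even among projective measurements. For $d\ge11$, the qubit relation holds down to $\eta(\mathcal A,\mathcal B)=(d-2)/(d-1)$, and it can fail at every smaller positive value. The ZWC conjecture is false for every $d\ge3$, although it is correct up to the factor $\sqrt3/2$.

We have not settled three narrower questions: whether Eq. (3) alone holds for $d=3$, whether the threshold in Theorem 3 is exact for $3\le d\le10$, and what the best constant in Eq. (21) is for a fixed $d\ge3$.
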